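\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{{\mathcal D}}

\begin{document}

\title[The Hasse principle up to a logarithm]{The Hasse principle for doubling measures holds up to a logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure on $[0,1)$ can be $n$-adic doubling for every $n$ without being doubling. We determine how large this failure can be. If the $n$-adic constants grow polynomially in $n$, as they do for every doubling measure, then the doubling ratio at scale $\delta$ is at most a power of $\log(1/\delta)$, and a power of the logarithm does occur. The proof rests on a new rigidity theorem for the fractional parts of $xn^k$, in which $n$ takes only polynomially many values in terms of $k$. We also obtain a weaker bound from prime bases alone, and give applications to weights and $BMO$.
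\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many conditions in harmonic analysis can be tested on a few grids of intervals. Two suitably shifted dyadic grids already determine $BMO$, the Muckenhoupt classes and the doubling property \cite{Mei,LPW}. One might expect that changing the base of the grid would work as well as shifting it. Anderson and Hu \cite{AH} describe this expectation as a \emph{Hasse principle}, and ask whether a measure that is $n$-adic doubling for all $n$ must be doubling.

The work on this question has been a sequence of counterexamples. Jones showed that dyadic and triadic $BMO$ do not determine $BMO$ (unpublished; see \cite{Krantz}). Boylan, Mills and Ward \cite{BMW} built a non-doubling measure that is dyadic and triadic doubling. This was extended to pairs of primes in \cite{AH}, to coprime pairs in \cite{ATV}, and to finite sets of bases in \cite{ABMPZ}. Finally, Anderson, Phillips, Rudenko and You \cite{APRY} treated all bases at once, with $n$-adic constants that grow arbitrarily slowly. They also proved that bounded $n$-adic constants imply doubling. That hypothesis is very restrictive, since it forces a bounded density.

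These results do not say how much the grids together know about a measure. In this paper we show that they determine its doubling behavior up to a logarithmic error.

We work on $[0,1)$, with half-open intervals and with finite Borel measures that are positive on every interval. (On $\R$ no grid sees across the origin.) An \emph{$n$-adic interval} is a set $[jn^{-k},(j+1)n^{-k})\subseteq[0,1)$, and its \emph{children} are its $n$ equal parts. The \emph{$n$-adic doubling constant} $C_n(\mu)$ is the supremum of $\mu(J')/\mu(J'')$ over children $J',J''$ of a common $n$-adic interval. For an interval $I$ with halves $I_-$ and $I_+$, put
\[
D_\mu(I):=\max\left\{\frac{\mu(I_-)}{\mu(I_+)},\frac{\mu(I_+)}{\mu(I_-)}\right\},
\qquad \lambda(I):=\log\frac{10}{|I|}.
\]
Thus $\mu$ is doubling exactly when $D_\mu$ is bounded. Throughout, $\omega:[1,\infty)\to[1,\infty)$ is a nondecreasing function.

\begin{thm}\label{main}
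There are absolute constants $A$ and $C$ with the following properties.
\begin{enumerate}
\item If $C_n(\mu)\le\omega(n)$ for all $n\ge2$, then for every interval $I\subseteq[0,1)$,
\[
D_\mu(I)\le 2\,\omega\big(\lambda(I)^A\big).
\]
\item Suppose that $\omega$ is unbounded and that $\omega(t)\le e^{\sqrt t}$ for large $t$. Then there is an absolutely continuous measure $\mu$ with $C_n(\mu)\le C\omega(n)$ for all $n\ge 2$, and there are intervals $I_j$ with $|I_j|\to0$, such that
\[
D_\mu(I_j)\ge\tfrac12\,\omega\big(\lambda(I_j)^{1/2}\big).
\]
\end{enumerate}
\end{thm}

Iterating the doubling condition shows that every doubling measure satisfies $C_n(\mu)=O(n^s)$ for some $s$. Polynomial growth is therefore the natural local hypothesis, and for it we obtain the following.

\begin{cor}\label{poly}
Let $s>0$. If $C_n(\mu)=O(n^s)$, then
\[
D_\mu(I)=O\Big(\big(\log(10/|I|)\big)^{As}\Big).
\]
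The exponent $As$ cannot be replaced by any number smaller than $s/2$.
\end{cor}

For comparison, a single grid bounds $D_\mu(I)$ by a power of $1/|I|$. The positive argument in \cite{APRY} uses a base of size at least $1/|I|$, so under the hypothesis of Corollary \ref{poly} it also gives only a power of $1/|I|$. Prime bases alone suffice to beat every power.

\begin{thm}\label{primes}
There is an absolute constant $A$ such that, if $C_p(\mu)\le\omega(p)$ for all primes $p$, then for every interval $I\subseteq[0,1)$,
\[
D_\mu(I)\le2\,\omega\Big(\exp\big(A\sqrt{\lambda(I)\log\lambda(I)}\,\big)\Big)^3 .
\]
In particular, $C_p(\mu)=O(p^s)$ implies $D_\mu(I)\le|I|^{-o(1)}$ as $|I|\to0$.
\end{thm}

Both upper bounds come from a covering theorem. It plays the role of Mei's lemma \cite{Mei} for grids that are not shifted.

\begin{thm}\label{cover}
There is an absolute constant $A$ such that every interval $I\subseteq[0,1)$ is contained in
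\begin{enumerate}
\item an $n$-adic interval, with $2\le n\le\lambda(I)^A$, whose children have length at most $|I|/12$;
\item a $p$-adic interval, with $p\le\exp\big(A\sqrt{\lambda(I)\log\lambda(I)}\big)$ prime, whose grandchildren have length at most $|I|/12$.
\end{enumerate}
\end{thm}

The earlier papers use number theory to make the endpoints of several grids nearly coincide. We need to prove that too many grids cannot do so. Write $\|y\|$ for the distance from $y$ to $\Z$.

\begin{thm}\label{dioph}
For every sufficiently large integer $X$ there is an integer $k\in[X,2X]$ with the following property. If $H\ge k^{40}$ is an integer, $x\in\R$, and
\[
\|xn^k\|\le 40/H\qquad\text{for all integers } n\in[H,H+k^{40}],
\]
then $\|x\|\le40H^{-k-1}$.
\end{thm}

The point is that the number of values of $n$ and the precision can both be polynomial in $k$. Taking $k$-th differences requires precision $2^{-k}$. Weyl sum estimates of the usual form (see \cite{Baker}) are nontrivial only when the number of terms is at least exponential in $k$. Moreover, the statement is false for infinitely many $k$ (Remark \ref{fermat}), so the proof must use the arithmetic of the exponent.

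Here is the idea. The integers $a(n)$ nearest to $xn^k$ satisfy many linear recurrences with small coefficients, and these force $a$ to be a quasi-polynomial. The operator $t\frac{d}{dt}-k$ annihilates $xt^k$. Applied to $a$, it produces a quasi-polynomial that is very small and has controlled denominators. Taking the norm of a suitably chosen coefficient then shows that $a(n)$ is an integer multiple of $n^k$.

Passing from nearness to integers to a recurrence is an idea of Thue and Pisot \cite{Pisot}. Resultants of cyclotomic polynomials are a familiar tool in the study of polynomials of small height with a multiple zero at $1$ \cite{BV,BM}. The density in Theorem \ref{main}(2) falls and then recovers, as do those of \cite{BMW,AH}. We place it by Dirichlet's theorem, which gives the bound on its scale.

Two questions remain. We do not know whether primes alone give a power of the logarithm in Corollary \ref{poly}. We also do not know the best exponent $A$; the proof gives $A=102$ for short intervals.

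The paper is organized as follows. Section \ref{NT} contains the number theory, including a consequence for Waring's problem. Section \ref{selection} proves Theorem \ref{cover}. The upper bounds are deduced in Section \ref{upper}, and the extremal measure is built in Section \ref{lower}. Section \ref{applications} treats weights and $BMO$.

\section{The number theory part}\label{NT}

In this section $\ell$ denotes a prime, $v_\ell$ the $\ell$-adic valuation, $\varphi$ Euler's function, and $\Phi_m$ the $m$-th cyclotomic polynomial. We write $Tf(n)=f(n+1)$ and $\Delta=T-1$.

\subsection{The choice of the exponent}

For an integer $t\ge1$, let $B(t):=\prod_{\ell-1\mid t}\ell$.

\begin{defn}
An integer $k$ is \emph{admissible} if
\[
\prod_{j=1}^{\nu}B(k-j)\le k^{3\nu}\qquad\text{for all }1\le\nu<k.
\]
\end{defn}

\begin{lem}\label{exist}
For every large integer $X$ there is an admissible $k\in[X,2X]$.
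\end{lem}

\begin{proof}
By Mertens' estimate,
\[
\sum_{t<2X}\log B(t)\le2X\sum_{\ell\le2X}\frac{\log\ell}{\ell-1}\le3X\log X.
\]
Choose $k\in[1,2X]$ to minimize $S(k):=\sum_{t<k}\log B(t)-3k\log X$. Then
\[
-3k\log X\le S(k)\le S(2X)\le-3X\log X,
\]
so $k\ge X$. For $1\le\nu<k$, the inequality $S(k)\le S(k-\nu)$ says that $\prod_{j=1}^\nu B(k-j)\le X^{3\nu}\le k^{3\nu}$.
\end{proof}

Theorem \ref{dioph} follows from Lemma \ref{exist} and the next statement.

\begin{thm}\label{rigid}
Let $k$ be admissible and sufficiently large, let $L=k^{40}$, and let $H\ge L$ be an integer. Suppose that $x\in\R$ and that integers $a(n)$ satisfy
\[
|xn^k-a(n)|\le\eta:=40/H\qquad(H\le n\le H+L).
\]
Then there is an integer $\rho$ such that $a(n)=\rho n^k$ for all these $n$.
\end{thm}

\begin{rem}\label{fermat}
Some condition on $k$ is necessary. If $x=1/B(k-1)$, then $xn^k\equiv xn\pmod 1$ by Fermat's theorem. By a theorem of Prachar \cite{Prachar}, $B(k-1)>k^{80}$ for infinitely many $k$. For these $k$ and $H=L$ the hypothesis holds, but $\|x\|\ge4^{-k}$.
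\end{rem}

Admissibility enters the proof only through the following lemma.

\begin{lem}\label{congr}
Let $k$ be admissible and $1\le\nu\le k$. Let $D$ be a positive integer whose prime factors all exceed $\nu+1$. If $D\mid\Delta^\nu n^k$ for all $n\ge0$, then $D\le k^{4\nu}$.
\end{lem}

\begin{proof}
Let $\ell\mid D$ and $s=v_\ell(D)$. Since $\nu<\ell$, Newton's interpolation formula gives a polynomial $h$ of degree less than $\nu$, with $\ell$-integral coefficients, such that
\[
n^k\equiv h(n)\pmod{\ell^s}\qquad(n\ge0).
\]
Choose $1\le j\le\ell-1$ with $j\equiv k\pmod{\ell-1}$. The polynomials $h(t)$ and $t^j$ have degree less than $\ell$ and define the same function modulo $\ell$. Hence they are congruent modulo $\ell$, and $j<\nu\le k$.

Put $v=v_\ell(k-j)$. We claim that $s\le v+1$. Suppose that $s\ge v+2$. By Euler's theorem, $h(n)\equiv n^k\equiv n^j\pmod{\ell^{v+1}}$ for $1\le n\le\ell-1$. As $h(t)-t^j$ has degree at most $\ell-2$, Lagrange interpolation shows that all its coefficients are divisible by $\ell^{v+1}$. It therefore takes the same value modulo $\ell^{v+2}$ at $1$ and at $1+\ell$. This gives $(1+\ell)^{k-j}\equiv1\pmod{\ell^{v+2}}$. But $\ell$ is odd, so $v_\ell((1+\ell)^{k-j}-1)=v+1$, a contradiction.

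Thus $\ell^s\mid(k-j)B(k-j)$. It follows that $D$ divides $\prod_{j=1}^{\nu-1}(k-j)B(k-j)$, which is at most $k^{4\nu}$.
\end{proof}

\subsection{Quasi-polynomials}

A \emph{quasi-polynomial} is a function on $\Z$ of the form
\[
f(n)=\sum_\zeta\zeta^nf_\zeta(n),
\]
where $\zeta$ runs over finitely many roots of unity and the \emph{components} $f_\zeta$ are polynomials. This representation is unique. The polynomials $Q$ with $Q(T)f=0$ are the multiples of the \emph{minimal polynomial} $\prod_{f_\zeta\ne0}(z-\zeta)^{1+\deg f_\zeta}$. If $f$ takes rational values, then applying automorphisms of $\C$ and using uniqueness shows that $f_1$ and the minimal polynomial have rational coefficients.

Until the end of Section \ref{proofrigid} we assume the hypotheses of Theorem \ref{rigid}. We put $R=k^3$, so that $L\ge R^{13}$.

\begin{lem}\label{recur}
The sequence $a(n)$ extends to an integer-valued quasi-polynomial on $\Z$. All the roots of unity that occur in it have order less than $R$. It is annihilated by $Q(T)$ for some nonzero polynomial $Q$ of degree less than $R$ with $(z-1)^{k+1}\mid Q$.
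\end{lem}

\begin{proof}
As $S$ runs over the subsets of $\{0,\dots,R-1\}$, the vector $(\sum_{t\in S}t^j)_{0\le j\le k}$ takes at most $\prod_{j=0}^k(R^{j+1}+1)<2^R$ values. Two subsets give the same vector. Subtracting their generating polynomials gives a nonzero $Q$ of degree less than $R$, with coefficients in $\{0,\pm1\}$, that is divisible by $(z-1)^{k+1}$. After dividing by a power of $z$ we may assume that $Q(0)\ne0$.

For each $d\ge1$, the operator $Q(T^d)$ annihilates $xn^k$. So if $n$ and $n+d\deg Q$ both lie in $[H,H+L]$, then $Q(T^d)a(n)$ is an integer of modulus at most $R\eta<1$, and it vanishes. Taking $d=1$, we may extend $a$ to $\Z$ by the recurrence $Q(T)a=0$. The extension is integer-valued, because the first and last coefficients of $Q$ are $\pm1$.

Let $1\le d\le R$. The sequence $Q(T^d)a$ satisfies the same recurrence and vanishes at $R$ consecutive integers, so it vanishes identically. Hence the minimal recurrence polynomial of $a$ divides $Q(z^d)$. If $\zeta$ is one of its roots, then $\zeta\ne0$, and $\zeta,\zeta^2,\dots,\zeta^R$ are all roots of $Q$. Two of these coincide, so $\zeta$ is a root of unity of order less than $R$.
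\end{proof}

Define $\eps(n):=xn^k-a(n)$ on all of $\Z$. This quasi-polynomial is also annihilated by $Q(T)$. So it has fewer than $R$ components, each of degree less than $R$.

We use two classical inequalities, due to Markov and Chebyshev (see \cite{BE}). If a complex polynomial $g$ of degree $d$, with leading coefficient $c$, is bounded by $M$ on an interval of length $L$, then on that interval
\begin{equation}\label{MC}
|g'|\le2d^2M/L,\qquad\text{and}\qquad|c|\le M(4/L)^d.
\end{equation}

\begin{lem}\label{separate}
We have $|\eps_\zeta(t)|\le2\eta$ for all $\zeta$ and all real $t\in[H,H+L]$.
\end{lem}

\begin{proof}
Let $M=|\eps_\zeta(t_0)|$ be the maximum over all $\zeta$ and $t$. Choose a block of $2R^3$ consecutive integers in $[H,H+L]$, all within $2R^3$ of $t_0$. We average
\[
\zeta^{-n}\eps(n)=\sum_\xi(\xi/\zeta)^n\eps_\xi(n)
\]
over this block. By \eqref{MC}, replacing every $\eps_\xi(n)$ by $\eps_\xi(t_0)$ changes the average by at most $4R^6M/L\le M/4$. If $\xi\ne\zeta$, then $\xi/\zeta$ has order at most $R^2$, so $|1-\xi/\zeta|\ge4/R^2$. The average of $(\xi/\zeta)^n$ then has modulus at most $1/(4R)$, and the terms with $\xi\ne\zeta$ contribute at most $M/4$ in total. Therefore $\eta\ge M-M/4-M/4$.
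\end{proof}

\subsection{Proof of Theorem \ref{rigid}}\label{proofrigid}

Let $\rho\in\Q$ be the coefficient of $t^k$ in the component $a_1$, and set
\[
u(n):=a(n)-\rho n^k .
\]
It is enough to show that $u=0$, for then $\rho=a(1)\in\Z$. Suppose that $u\ne0$. Its minimal polynomial is rational and divides $Q$, so it has the form
\[
U=\prod_{m<R}\Phi_m^{\nu_m},\qquad\deg U<R.
\]
Fix an $m$ that \emph{maximizes} $\nu_m\varphi(m)$, and write
\[
\nu:=\nu_m\ge1,\qquad E:=\nu\varphi(m).
\]
From now on $\zeta$ denotes a primitive $m$-th root of unity. The component $u_\zeta$ has degree $\nu-1$; let $c_\zeta\ne0$ be its leading coefficient. By the choice of $\rho$,
\begin{equation}\label{notk}
\nu\ne k+1\quad\text{if }m=1.
\end{equation}

Let $U_\zeta(z):=U(z)/(z-\zeta)$, a polynomial with coefficients in $\Z[\zeta]$. The operator $U_\zeta(T)$ kills every other component of $u$. Since $(T-\zeta)(\zeta^ng(n))=\zeta^{n+1}\Delta g(n)$, we get $U_\zeta(T)u(n)=\gamma_\zeta\zeta^n$, where
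\begin{equation}\label{gamma}
\gamma_\zeta=\zeta^{\nu-1}(\nu-1)!\,c_\zeta\,\Phi_m'(\zeta)^{\nu}\prod_{m'\ne m}\Phi_{m'}(\zeta)^{\nu_{m'}}\ne0.
\end{equation}
As $u$ is rational-valued, the numbers $\gamma_\zeta=U_\zeta(T)u(0)\in\Q(\zeta)$ are Galois conjugates. We will show that their product is too small for their denominator.

We also need the operator
\[
\calD f(n):=\sum_\xi\xi^n\big(nf_\xi'(n)-kf_\xi(n)\big)
\]
on quasi-polynomials. It annihilates $n^k$, and it multiplies the coefficient of $t^j$ in each component by $j-k$.

\medskip

\textit{Step 1: the leading coefficients are small.} We claim that
\begin{equation}\label{small}
|c_\zeta|\le(R^3/L)^\nu .
\end{equation}
If $m>1$, then $u_\zeta=-\eps_\zeta$. Lemma \ref{separate} and \eqref{MC} give $|c_\zeta|\le(80/L)(4/L)^{\nu-1}$, which is enough.

If $m=1$, then $u_1=(x-\rho)t^k-\eps_1$, so $\calD u_1=-\calD\eps_1$. On $[H,H+L]$ we have
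\[
|\calD\eps_1|\le2H\cdot\frac{2R^2}{L}\cdot2\eta+2k\eta\le\frac{400R^2}{L}.
\]
By \eqref{notk}, the polynomial $\calD u_1$ has degree $\nu-1$, and its leading coefficient $(\nu-1-k)c_1$ has modulus at least $|c_1|$. Hence $|c_1|\le(400R^2/L)(4/L)^{\nu-1}$, and \eqref{small} follows.

\medskip

\textit{Step 2: the norm is small.} We claim that
\begin{equation}\label{norm}
\prod_\zeta|\gamma_\zeta|\le(R^8/L)^E .
\end{equation}
Since $\Phi_m'(\zeta)$ divides $m$ in $\Z[\zeta]$, we have $\prod_\zeta|\Phi_m'(\zeta)|\le m^{\varphi(m)}$. So, by \eqref{small}, the factors of \eqref{gamma} in front of the product over $m'$ contribute at most $(R^5/L)^E$.

For $m_1<m_2$, the resultant of $\Phi_{m_1}$ and $\Phi_{m_2}$ has modulus $\ell^{\varphi(m_1)}$ if $m_2/m_1$ is a power of a prime $\ell$, and modulus $1$ otherwise \cite{Apostol}. By the maximality of $E$, the indices $m'=m/\ell^i$ therefore contribute at most
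\[
\prod_{\ell^i\mid m}\ell^{\varphi(m/\ell^i)\nu_{m/\ell^i}}\le\prod_{\ell^i\mid m}\ell^E=m^E\le R^E.
\]
For $m'=m\ell^i$ we have $\varphi(m')\ge\varphi(m)\varphi(\ell^i)$, so $\varphi(m)\nu_{m'}\le E/\varphi(\ell^i)$. By Mertens' estimate these indices contribute at most
\[
\exp\Big(E\sum_{\ell^i<R}\frac{\log\ell}{\varphi(\ell^i)}\Big)\le R^{2E}.
\]
This proves \eqref{norm}.

\medskip

\textit{Step 3: two integrality statements.} Let $P=\operatorname{lcm}(1,\dots,R)$. Then
\begin{equation}\label{integral}
(\zeta-1)^{k+1}\gamma_\zeta\in\Z[\zeta]
\qquad\text{and}\qquad
P^2(\nu-1-k)\gamma_\zeta\in\Z[\zeta].
\end{equation}
For the first statement, apply $U_\zeta(T)$ to the integer-valued function $\Delta^{k+1}u=\Delta^{k+1}a$.

For the second, fix $n$ and consider $F(t):=\sum_\xi\xi^na_\xi(n+Pt)$. This is a polynomial of degree less than $R$. Since $\xi^P=1$ for every $\xi$ that occurs, $F(t)=a(n+Pt)\in\Z$ for $t\in\Z$. Consequently
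\[
P\sum_\xi\xi^na_\xi'(n)=F'(0)=\sum_{j=1}^{R-1}\frac{(-1)^{j-1}}{j}\Delta^jF(0)\in\frac1P\Z .
\]
So $P^2\calD u=P^2\calD a$ is integer-valued. The components of $\calD u$ have degrees no larger than those of $u$. The computation that gave \eqref{gamma} thus gives $U_\zeta(T)\calD u(0)=(\nu-1-k)\gamma_\zeta$, and the second statement follows.

\medskip

\textit{Step 4: the denominator is small.} Let $N$ be the least positive integer with $N\gamma_\zeta\in\Z[\zeta]$. We claim that
\begin{equation}\label{denom}
N\le R^{4\nu}.
\end{equation}
Note that every prime power dividing $P^2$ is at most $R^2$.

\smallskip

\textit{Case I: $m>1$ is not a prime power.} Then $\zeta-1$ is a unit, and $N=1$ by \eqref{integral}.

\smallskip

\textit{Case II: $m>1$ is a power of $\ell$.} Then $\zeta-1$ divides $\ell$, so $N\mid\ell^{k+1}$. If $\nu=k+1$, this gives $N\le R^\nu$. Otherwise $N$ also divides $P^2(\nu-1-k)$, where $0<|\nu-1-k|<R$. As $N$ is a prime power or $1$, we get $N\le R^3$.

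\smallskip

\textit{Case III: $m=1$ and $\nu>k+1$.} Then $U_1(T)$ annihilates $n^k$, so $\gamma_1=U_1(T)a(0)\in\Z$ and $N=1$.

\smallskip

\textit{Case IV: $m=1$ and $\nu\le k$.} By \eqref{notk} this is the last case. Write $N=N_0D$, where the prime factors of $N_0$ are at most $\nu+1$ and those of $D$ exceed $\nu+1$. There are at most $\nu$ primes up to $\nu+1$, so \eqref{integral} gives $N_0\le kR^{2\nu}$.

Since $\gamma_1\in\Z+\rho\Z$, the integer $D$ divides the denominator of $\rho$. Also $\rho\,U(T)n^k=U(T)a(n)$ is an integer. Hence $D\mid U(T)n^k$ for all $n$.

Write $U=(z-1)^\nu V$. If $\ell\mid D$ and $i\ge1$, then $\varphi(\ell^i)>\nu=E$, so $\nu_{\ell^i}=0$ by maximality. For $m'>1$, the number $\Phi_{m'}(1)$ is divisible by $\ell$ only when $m'$ is a power of $\ell$. Therefore $V(1)$ is prime to $D$. On the module of functions $\Z\to\Z/D\Z$ that are annihilated by $\Delta^{k+1}$, the operator $V(T)$ is the sum of the unit $V(1)$ and a nilpotent operator, so it is invertible. It follows that $D\mid\Delta^\nu n^k$ for all $n$. Lemma \ref{congr} gives $D\le k^{4\nu}$, and so $N\le k^{4\nu+1}R^{2\nu}\le R^{4\nu}$.

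\medskip

\textit{Step 5: conclusion.} The norm of the nonzero algebraic integer $N\gamma_\zeta$ has modulus at least $1$. By \eqref{norm} and \eqref{denom},
\[
1\le N^{\varphi(m)}\prod_\zeta|\gamma_\zeta|\le(R^{12}/L)^E<1.
\]
This contradiction shows that $u=0$. \qed

\subsection{Prime bases}

Lemma \ref{recur} needs consecutive values of $n$. For primes we use a different argument, which requires much larger bases.

\begin{prop}\label{primerigid}
Let $k\ge3$, $w\ge2k+2$ and $H\ge w^{20k}$ be integers, and let $p_1<\dots<p_{2k+2}$ be primes in $[H,H+w]$. Suppose that $x\in\R$ and that integers $a_i$ satisfy $|xp_i^k-a_i|\le\eta:=H^{-3/2}$. Then there is an integer $\rho$ such that $a_i=\rho p_i^k$ for all $i$.
\end{prop}

\begin{proof}
Write $p_i=H+t_i$. Consider the $k+1$ equations $\sum_ic_it_i^j=0$, $0\le j\le k$, in $2k+2$ unknowns. By Siegel's lemma they have a nonzero integer solution with $|c_i|\le(2k+2)w^k\le w^{k+1}$. Let $K$ be the least exponent for which $D:=\sum_ic_it_i^K\ne0$. By Vandermonde's determinant, $k<K\le2k+1$. For $0\le j\le k$ put
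\[
d_j:=\sum_ic_it_i^{K-j}p_i^k .
\]
We have $\sum_i|c_it_i^{K-j}|\le w^{3k+3}\le W:=w^{4k}$. Hence $|D|\le W$ and $\|xd_j\|\le W\eta$.

Expand $p_i^k=\sum_s\binom ksH^{k-s}t_i^s$ in the definition of $d_j$. The terms with $s<j$ cancel. Therefore $d_k=D$, and
\[
\Big|d_j-\binom kjH^{k-j}D\Big|\le2^kw^kWH^{k-j-1}\le\tfrac12H^{k-j}.
\]
It follows that $|d_0|\ge H^k/2$ and that $|d_{j-1}|\le3kH|d_j|$ for $1\le j\le k$.

Write $xD=b+\theta$ with $b\in\Z$ and $|\theta|\le W\eta$. Then $\|\theta d_j\|=\|Dxd_j\|\le W^2\eta$ for all $j$, and $|\theta d_k|\le W^2\eta$. If $|\theta d_j|\le W^2\eta$, then $|\theta d_{j-1}|\le3kHW^2\eta<1/2$, so that $|\theta d_{j-1}|=\|\theta d_{j-1}\|\le W^2\eta$. By descending induction, $|\theta d_0|\le W^2\eta$. Since $p_i^k\le2H^k$, we obtain
\[
|bp_i^k-Da_i|\le|D|\eta+|\theta|p_i^k\le5W^2\eta<1.
\]
Thus $a_i/p_i^k=b/D$ for every $i$. The denominator of this fraction divides both $p_1^k$ and $p_2^k$, so it is $1$.
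\end{proof}

\subsection{Relationship to Waring's problem}

By duality, Theorem \ref{rigid} solves the signed form of Waring's problem with variables of size polynomial in $k$. This is not needed later.

\begin{cor}
Let $k$ be admissible and sufficiently large. Every integer $N$ with $|N|\le k^{40k}$ is a sum of at most $k^{120}$ terms $\pm n^k$ with $k^{40}\le n\le2k^{40}$.
\end{cor}

\begin{proof}
Let $L=k^{40}$, $v=(n^k)_{L\le n\le2L}$ and $\Gamma=\Z^{L+1}\cap v^\perp$. The dual of $\Gamma$ is the orthogonal projection of $\Z^{L+1}$ onto $v^\perp$. By Theorem \ref{rigid} with $H=L$, its nonzero vectors have length greater than $40/L$. For a lattice of rank $L$, the covering radius times the shortest length of a nonzero dual vector is at most $L/2$ \cite{Ban}. So $\Gamma$ has covering radius at most $L^2/80$.

The vector $v$ is primitive. Hence the integer solutions of $c\cdot v=N$ form a coset of $\Gamma$, lying in a hyperplane at distance at most $1$ from the origin. One of them has Euclidean length at most $1+L^2/80$, and so $\sum_n|c_n|\le L^3$.
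\end{proof}

\section{The selection procedure}\label{selection}

We now select a grid adapted to a given interval $I=[x,x+\delta)\subseteq[0,1)$. Write $\lambda=\lambda(I)$. We will use the following observation: if $I$ lies in no $n$-adic interval of length $n^{-k}$, then there is an integer $a$ with
\begin{equation}\label{cut}
0<\frac{a}{n^k}<1\qquad\text{and}\qquad|xn^k-a|\le\delta n^k .
\end{equation}
Indeed, some multiple of $n^{-k}$ is then an interior point of $I$.

\begin{proof}[Proof of Theorem \ref{cover}]
If $\delta$ is bounded below, take the interval $[0,1)$ and a prime base between $12/\delta$ and $24/\delta$. This satisfies both conclusions when $A$ is large. So we may assume that $\lambda$ is large.

(1) Let $X=\lfloor\lambda/(100\log\lambda)\rfloor$ and choose an admissible $k\in[X,2X]$. Put
\[
L=k^{40},\qquad H=\big\lceil(12/\delta)^{1/(k+1)}\big\rceil .
\]
Then $k\le\lambda$ and $\lambda^{49}\le H\le\lambda^{101}$. In particular, $H-1\ge(k+1)(L+1)$ and $H+L\le\lambda^{102}$. For $H\le n\le H+L$ we have
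\begin{equation}\label{window}
12\le\delta n^{k+1}\le12\Big(1+\frac{L+1}{H-1}\Big)^{k+1}\le12e<40.
\end{equation}
Suppose that, for each of these $n$, the interval $I$ lies in no $n$-adic interval of length $n^{-k}$. Then \eqref{cut} provides integers $a(n)$ with $|xn^k-a(n)|\le40/H$. By Theorem \ref{rigid}, $a(n)/n^k$ is an integer, contradicting \eqref{cut}. So for one of these $n$ the interval $I$ lies in an $n$-adic interval of length $n^{-k}$. By \eqref{window}, its children have length at most $\delta/12$.

(2) Put
\[
k=\Big\lfloor\tfrac15\sqrt{\lambda/\log\lambda}\Big\rfloor,\qquad Y=(12/\delta)^{1/(k+2)},\qquad w=\lceil10\lambda\rceil .
\]
Then $\log Y=(5+o(1))\sqrt{\lambda\log\lambda}$, while $20k\log w=(4+o(1))\sqrt{\lambda\log\lambda}$. So $Y\ge w^{20k}$. By the prime number theorem, some interval of length $w$ contains at least $(1-o(1))w/\log Y=(10-o(1))k$ of the primes in $[Y,2Y]$. Choose $2k+2$ of them, and let $H$ be the smallest. Each chosen prime $p$ satisfies
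\[
\delta p^{k+2}\ge12,\qquad\delta p^k\le12\cdot2^kY^{-2}\le H^{-3/2}.
\]
Proposition \ref{primerigid} shows that \eqref{cut} cannot hold for all the chosen primes. So for one of them $I$ lies in a $p$-adic interval of length $p^{-k}$, whose grandchildren have length at most $\delta/12$.
\end{proof}

\section{The analysis part I: the upper bounds}\label{upper}

Suppose that an interval containing $I$ is divided into equal pieces of length $h\le|I|/12$, and that the measures of any two pieces have ratio at most $K$. Put $y=|I|/(2h)\ge6$. Each half of $I$ meets at most $y+2$ pieces and contains at least $y-2$ pieces. Hence
\begin{equation}\label{pieces}
D_\mu(I)\le\frac{y+2}{y-2}\,K\le2K.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Apply \eqref{pieces} to the children of the interval given by Theorem \ref{cover}(1). We may take $K=C_n(\mu)\le\omega(\lambda(I)^A)$.
\end{proof}

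\begin{proof}[Proof of Theorem \ref{primes}]
Let $J$ be the interval given by Theorem \ref{cover}(2). If $G_1,G_2$ are grandchildren of $J$, with parents $J_1,J_2$, then
\[
\mu(G_1)\le C_p(\mu)\frac{\mu(J_1)}p\le C_p(\mu)^2\frac{\mu(J_2)}p\le C_p(\mu)^3\mu(G_2).
\]
Now apply \eqref{pieces} with $K=C_p(\mu)^3$.
\end{proof}

\section{The analysis part II: the construction of the measure}\label{lower}

In this section we prove Theorem \ref{main}(2), and with it the last assertion of Corollary \ref{poly}. Implicit constants are absolute, and $\langle f\rangle_J$ is the average of $f$ over $J$.

\subsection{One block}

For a large integer $M$ define
\[
\kappa=\frac1{\log M}\le\frac12,\quad Z=\omega(M)^{1/\kappa},\quad q=\lceil MZ^2\rceil,\quad\sigma=q^{-4M},\quad\tau=\frac{\sigma}{Z^2}.
\]

We first choose the position of the block. For $2\le n\le M$, let $V_n$ be the largest power of $n$ not exceeding $1/\sigma$. By Dirichlet's theorem there is an integer $1\le h\le q^M$ such that $x:=hq^{-2M}$ satisfies $\|xV_n\|\le1/q$ for all these $n$. Note that $2\sigma\le x\le q^{-M}$. The point $x$ lies within $1/(qV_n)\le M\sigma/q\le\tau$ of a multiple of $1/V_n$. No $n$-adic interval of length at most $\sigma$ has this multiple in its interior. Thus, if $n\le M$ and $J$ is $n$-adic with $|J|\le\sigma$, then
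\begin{equation}\label{oneside}
J-x\subseteq(-\infty,\tau]\qquad\text{or}\qquad J-x\subseteq[-\tau,\infty).
\end{equation}

The density on the block will be a translate of
\[
g(t):=\begin{cases}\max\{(\tau/t)^\kappa,(t/\sigma)^\kappa\},&\tau\le t\le\sigma,\\ 1,&\text{otherwise}.\end{cases}
\]
We have $1/\omega(M)\le g\le1$, and
\begin{equation}\label{slow}
(t/t')^\kappa\le g(t')/g(t)\le(t'/t)^\kappa\qquad(0<t\le t').
\end{equation}

\begin{lem}\label{block}
Let $2\le n\le M$, and let $J\subseteq[-\tau,\infty)$ be an interval divided into $n$ equal parts. The averages of $g$ over any two parts have ratio $O(1)$.
\end{lem}

\begin{proof}
For a part $J'$ let $d'=\max\{\sup J',2\tau\}$. We claim that $\langle g\rangle_{J'}\asymp g(d')$. This is clear from \eqref{slow} if $d'=2\tau$ or if $J'\subseteq[d'/2,d']$. In the remaining case, $[d'/2,d')\subseteq J'\subseteq[-\tau,d']$, so $|J'|\asymp d'$. Then \eqref{slow} gives
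\[
\tfrac14d'g(d')\le\int_{J'}g\le\tau+g(d')\int_0^{d'}(d'/t)^\kappa\,dt\le3d'g(d'),
\]
where we used $g(d')\ge(\tau/d')^\kappa\ge\tau/d'$. This proves the claim.

Now $|J'|\le d'+\tau\le2d'$. So the number $d''$ attached to any other part satisfies $d''\le d'+n|J'|\le M^2d'$, and symmetrically $d'\le M^2d''$. By \eqref{slow}, the ratio of $g(d')$ and $g(d'')$ is at most $M^{2\kappa}=e^2$.
\end{proof}

\subsection{The measure}

Choose large integers $M_1<M_2<\cdots$, and attach the index $j$ to the objects built from $M_j$. Let the sequence increase so fast that
\[
x_{j+1}+\sigma_{j+1}\le x_j/2,\qquad\sigma_{j+1}\le\sigma_j/2 .
\]
Define $f(y)=g_j(y-x_j)$ on the block $B_j:=[x_j,x_j+\sigma_j]$, and $f=1$ off the blocks. Let $d\mu=f\,dy$.

\medskip

\textit{The doubling ratio is large.} Let $r=\sigma_j/Z_j$ and $I_j=[x_j-r,x_j+r)$. The left half of $I_j$ has measure $r$. The right half has measure at most
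\[
\int_0^r(\tau_j/t)^{\kappa_j}\,dt\le2rZ_j^{-\kappa_j}=\frac{2r}{\omega(M_j)}.
\]
So $D_\mu(I_j)\ge\omega(M_j)/2$. Since $\log\omega(M_j)\le\sqrt{M_j}$, we have
\[
\lambda(I_j)=O(M_j\log q_j)=O\big(M_j^{3/2}\log M_j\big).
\]
Thus $\lambda(I_j)\le M_j^2$ when $M_1$ is large, and $D_\mu(I_j)\ge\frac12\omega(\lambda(I_j)^{1/2})$.

\medskip

\textit{The $n$-adic constants are small.} Let $J$ be an $n$-adic interval. We must show that the measures of its children have ratios $O(\omega(n))$. This is trivial if $J$ meets no block. Otherwise let $j$ be the least index such that $J$ meets $B_j$.

\smallskip

\textit{Case I: $|J|\ge\sigma_j$.} On a block $B_i$ with $M_i\le n$ we have $f\ge1/\omega(n)$. On a block $B_i$ with $M_i>n$ we have
\[
f(x_i+t)\ge(4n)^{-\kappa_i}\ge e^{-2}\qquad\text{for }\sigma_i/(4n)\le t\le\sigma_i.
\]
So $f\ge e^{-2}/\omega(n)$ on $J$, outside a set of length at most $\sum_{i\ge j}\sigma_i/(4n)\le|J|/(2n)$. This set fills at most half of any child. The average of $f$ over each child therefore lies between $1/(2e^2\omega(n))$ and $1$.

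\smallskip

\textit{Case II: $|J|<\sigma_j$.} The later blocks are at distance at least $x_j/2\ge\sigma_j$ from $B_j$. Hence $f(y)=g_j(y-x_j)$ on all of $J$. If $n>M_j$, then $1/\omega(n)\le f\le1$ on $J$. If $n\le M_j$, we use \eqref{oneside}. In the first alternative $f=1$ on $J$, and in the second Lemma \ref{block} applies.

\smallskip

Hence $C_n(\mu)\le C\omega(n)$ for all $n\ge 2$, and Theorem \ref{main} is proved. \qed

\section{Applications}\label{applications}

Theorem \ref{cover} concerns only intervals, so it applies to the other classes studied in \cite{AH,ABMPZ,APRY}. Let $1<r<\infty$. For a weight $w$ and an integrable function $f$, write
\begin{align*}
A_r(w;I)&:=\langle w\rangle_I\,\langle w^{-1/(r-1)}\rangle_I^{\,r-1},\\
RH_r(w;I)&:=\langle w^r\rangle_I^{1/r}\big/\langle w\rangle_I,\\
\operatorname{osc}(f;I)&:=\big\langle|f-\langle f\rangle_I|\big\rangle_I .
\end{align*}
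Their suprema over $n$-adic intervals are denoted by $[w]_{A_r^n}$, $[w]_{RH_r^n}$ and $\|f\|_{BMO_n}$. We also use the martingale $BMO$ norm
\[
\|f\|_{*,n}:=\sup\big\{\big\langle|f-\langle f\rangle_J|\big\rangle_{J'}:\ J\text{ is $n$-adic and $J'$ is a child of }J\big\}.
\]
Every $f\in BMO$ satisfies $\|f\|_{*,n}=O(\log n)$.

\begin{cor}\label{weights}
Let $s>0$.
\begin{enumerate}
\item If $[w]_{A_r^n}=O(n^s)$, then $A_r(w;I)=O(\lambda(I)^{A(r+s)})$.
\item If $[w]_{RH_r^n}$ and $C_n(w\,dx)$ are $O(n^s)$, then $RH_r(w;I)=O(\lambda(I)^{A(1+2s)})$.
\item If $\|f\|_{*,n}\le\omega(n)$ for all $n$, then $\operatorname{osc}(f;I)\le3\,\omega(\lambda(I)^A)$. In particular, $\|f\|_{*,n}=O(\log n)$ implies $\operatorname{osc}(f;I)=O(\log\log(10/|I|))$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $J$ and $n\le\lambda(I)^A$ be given by Theorem \ref{cover}(1). Since $|J|\le n|I|$, we have $A_r(w;I)\le n^rA_r(w;J)$, which proves (1).

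The children of $J$ contained in $I$ cover at least half of $I$. Hence $\langle w\rangle_J\le2C_n(w\,dx)\langle w\rangle_I$, and so $RH_r(w;I)\le2n^{1/r}C_n(w\,dx)RH_r(w;J)$. This proves (2).

The children that meet $I$ have total length at most $\frac76|I|$. Therefore
\[
\operatorname{osc}(f;I)\le2\big\langle|f-\langle f\rangle_J|\big\rangle_I\le\tfrac73\|f\|_{*,n},
\]
which proves (3).
\end{proof}

Unlike $C_n(\mu)$, the quantities $[w]_{A_r^n}$ and $\|f\|_{BMO_n}$ are bounded in $n$ for every member of the classical class. With this uniformity the Hasse principle holds exactly, even over the primes. The proof is much easier than that of Theorem \ref{cover}, because the primes may now be large. It is in the spirit of \cite{Krantz}, and we include it to complete the picture.

\begin{prop}
On $[0,1)$, we have $f\in BMO$ if and only if $\sup_p\|f\|_{BMO_p}<\infty$, and $w\in A_r$ if and only if $\sup_p[w]_{A_r^p}<\infty$. The suprema are taken over the primes.
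\end{prop}

\begin{proof}
It suffices to show that every $I=[x,x+\delta)$ lies in a $p$-adic interval of length $O(\delta)$ for some prime $p$. We may assume that $\delta$ is small. Let $N=\lfloor1/(100\delta)\rfloor$, and suppose that for each prime $p\in[N/4,N]$ the interval $I$ lies in no $p$-adic interval of length $1/p$. By \eqref{cut} there are integers $0<a_p<p$ with $|xp-a_p|\le1/100$.

Every large odd integer $m$ is a sum of three primes within $m^{2/3}$ of $m/3$ \cite{MMS}. Hence $\|mx\|\le3/100$ for all odd $m\in[N,2N]$. Taking differences, we get $\|2hx\|\le6/100$ for $1\le h\le N/3$. By induction on $h$, this forces $h\|2x\|\le6/100$ for the same $h$. So $|2x-b|\le1/(5N)$ for some integer $b$. Then $|2a_p-bp|<1$, which means that $2a_p=bp$. This is impossible for an odd prime $p$, since $0<a_p<p$.
\end{proof}

\end{document}
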